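\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eop}{\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\Id}{\mathrm{Id}}
\def\lm{\lambda}\def\sg{\sigma}\def\al{\alpha}
\def\Om{\Omega}\def\om{\omega}\def\ep{\epsilon}
\begin{document}

\begin{center}
{\Large\bf Growth and identities of algebras defined by partitions,\\ in any dimension and characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Regev attached a quotient of the tensor algebra $T(V)$ to every filter of partitions. In characteristic zero and finite dimension, he proved that it satisfies a polynomial identity exactly when its growth is polynomial. We prove such a criterion over every field, in every dimension, and for every graded ideal stable under permutations of places. In each degree we find the exact minimum of the growth of such a quotient without an identity. For Regev's algebras we compute the leading term of the growth and the p.i.\ exponent, determine all multilinear identities of large degree in the classical case, and answer his two questions.
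\end{abstract}

\centerline{2020 Mathematics Subject Classification: 16R10, 16P90, 05E10, 20C30}

\section{Introduction}
Let $F$ be a field of characteristic $p\ge0$ and let $V=V_0\oplus V_1$ be a superspace over $F$. The dimensions $k=\dim V_0$ and $\ell=\dim V_1$ may be infinite. Fix a homogeneous basis of $V$ and call its elements letters. The words in these letters form a basis of $T(V)=\bigoplus_{n\ge0}T^n(V)$, and $S_n$ acts on $T^n(V)$ by
\[
(v_1\cdots v_n)*\sg=f_Y(\sg)\,v_{\sg(1)}\cdots v_{\sg(n)},\qquad Y=\{i\mid v_i\in V_1\}.
\]
Here $f_Y(\sg)$ is the sign of the order in which the elements of $Y$ occur in $\sg(1),\ldots,\sg(n)$.

If $p=0$ then $T^n(V)=\bigoplus_{\lm\vdash n}W_\lm$, where $W_\lm\cong V^\lm_{k,\ell}\otimes S^\lm$ and $V^\lm_{k,\ell}$ is zero or irreducible over the general linear Lie superalgebra $pl(V)$~\cite{BR}. It is nonzero exactly when $\lm$ lies in the hook $H(k,\ell)=\{\lm\mid\lm_{k+1}\le\ell\}$, which consists of all partitions if $\dim V=\infty$. We write $f^\lm=\dim S^\lm$ and $d_{k,\ell}(\lm)=\dim V^\lm_{k,\ell}$. For a {\bf filter} $\Om$, that is, a set of partitions closed under adding cells, Regev~\cite{R} introduced the algebra
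\[
A_\Om(V)=T(V)\Big/\bigoplus_{\lm\in\Om}W_\lm\;\equiv\;\bigoplus_{\lm\in\Lambda}W_\lm,\qquad \Lambda=H(k,\ell)\setminus\Om .
\]
For $\dim V<\infty$ he proved that its exponential rate of growth is an integer, and that it is p.i.\ (satisfies a polynomial identity) if and only if its growth is polynomial. He asked whether the filters generated by $(3)$ and by $(2^2)$ give p.i.\ algebras when $\dim V=\infty$.

We work with a larger class of algebras, which is defined over any field.

\begin{defn}
A proper graded ideal $I\subset T(V)$ is {\bf symmetric} if each $I(n)$ is stable under $S_n$. For $A=T(V)/I$ put
\[
K_n(A)=\{a\in FS_n\mid A(n)*a=0\},\qquad r_n(A)=\dim FS_n/K_n(A).
\]
\end{defn}

No invariance under $pl(V)$ is required. The numbers $r_n(A)$ are always finite, and they measure the growth of $A$: if $\dim V<\infty$, then $\sqrt{r_n(A)}$ and $\dim A(n)$ have the same exponential rate (Theorem~\ref{growth}). For Regev's algebras,
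\begin{equation}\label{rn}
r_n(A_\Om(V))=\sum_{\lm\in\Lambda,\ \lm\vdash n}(f^\lm)^2 .
\end{equation}

\section{The main results}
Put $s=(1,2)$ and $\om=(1,2,3)$, and let $J$ be the ideal of $T(V)$ generated by $T^3(V)*(1-\om)$. For $V=V_0$ its generators are the elements $xyz-yzx$. Let $q$ be the least power of $p$ exceeding $3$, and let $q=\infty$ if $p=0$. Let $C_n(q)$ be the number of Dyck paths with $2n$ steps and height at most $q-2$. Thus $C_n(\infty)$ is the Catalan number, and $C_n(q)^{1/2n}\to2\cos(\pi/q)>1$.

\begin{thm}\label{main}
Let $F$ and $V$ be arbitrary, and let $A=T(V)/I$ with $I$ symmetric. The following are equivalent.
\begin{enumerate}
\item $A$ is p.i.
\item $r_n(A)$ is polynomially bounded.
\item $r_n(A)<C_n(q)$ for at least one $n$.
\item $J^N\subseteq I$ for some $N$.
\end{enumerate}
If $\dim V<\infty$, they hold if and only if $\dim A(n)$ is polynomially bounded.

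The bound in 3 is optimal in every degree: over every field there is such an algebra which is not p.i.\ and has $r_n(A)=C_n(q)$ for all $n$.
\end{thm}

This is proved in Sections~\ref{secPI} and~\ref{secLeast}. Both of Regev's questions have a negative answer, see Corollary~\ref{questions}.

For integers $a,b\ge0$ and a partition $\nu$, let
\[
H(a,b\,|\,\nu)=\{\lm\mid\lm_{a+i}\le b+\nu_i\mbox{ for all }i\ge1\}.
\]
Given $A_\Om(V)$, call $(a,b,\nu)$ {\bf admissible} if $H(a,b\,|\,\nu)\subseteq\Lambda$. Put $\Pi(a,k)=\prod_{1\le i\le a<j\le k}(j-i)$. In Section~\ref{secGrowth} we prove

\begin{thm}\label{growth}
Let $\dim V<\infty$.
\begin{enumerate}
\item Let $A=T(V)/I$ with $I$ symmetric, over any field. Let $\al$ be the largest dimension of a subspace $U\subseteq V$ such that $T(U)$ embeds in $A$. Then $\dim A(n)=\sum_{j=1}^\al u_j(n)j^n$ for large $n$, with polynomials $u_j$, and $u_\al\ne0$ if $\al>0$. Moreover $r_n(A)^{1/2n}\to\al$.
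\item Let $p=0$ and let $A=A_\Om(V)$ be infinite dimensional. Then $\al$ is the maximum of $a+b$ over the admissible triples. Among those attaining it, let $t$ be the maximum of $a(k-a)+b(\ell-b)+|\nu|$. Then
\[
\dim A(n)\sim\Big(\frac n\al\Big)^t\al^n\sum\frac{2^{a(\ell-b)+b(k-a)}\,f^\nu\,d_{k-a,\ell-b}(\nu)}{|\nu|!\;\Pi(a,k)\,\Pi(b,\ell)},
\]
where the sum is over the finitely many admissible triples attaining both maxima.
\end{enumerate}
\end{thm}

Sections~\ref{secId} and~\ref{secCut} treat the identities themselves. Let $\Id(A)$ be the T-ideal of identities of $A$. Let $c_d(A)$ be the dimension of the multilinear polynomials of degree $d$ modulo $\Id(A)$, and let $\exp(A)=\lim c_d(A)^{1/d}$. Let $E$ be the infinite dimensional Grassmann algebra.

\begin{thm}\label{ident}
Let $p=0$, let $V$ be arbitrary, and let $A=A_\Om(V)\neq0$ be p.i. Let $h_+$ be the maximum of $1+|\nu|$ over the admissible triples $(1,0,\nu)$, or $0$ if there are none. Define $h_-$ in the same way from the triples $(0,1,\nu)$.
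\begin{enumerate}
\item $\exp(A)=\max(1,e_+,e_-)$, where
\[
e_+=\begin{cases}2h_+&\mbox{if }\ell=\infty,\\ h_+&\mbox{otherwise,}\end{cases}
\qquad
e_-=\begin{cases}4h_-&\mbox{if }k=\infty\mbox{ and }\ell>0,\\ h_-+\min(h_-,k)&\mbox{otherwise.}\end{cases}
\]
\item If $V=V_0$, then in all large degrees the multilinear identities of $\bar A=\bigoplus_{n>0}A(n)$ are exactly those in $\Id(F)^{h_+}\cap\Id(E)^{h_-}$. If $k=\ell=\infty$, they are exactly those in $\Id(E)^{h_+}\cap\Id(E\otimes E)^{h_-}$.
\end{enumerate}
\end{thm}

In the classical case the growth therefore determines the p.i.\ exponent. If $V=V_0$ is finite dimensional and $A_\Om(V)$ is infinite dimensional and p.i., then
\[
\exp(A_\Om(V))=\mathrm{GKdim}\,A_\Om(V)-\dim V+1 .
\]

Apart from~\cite{R}, the closest earlier work is the following. For $V=V_0$, the formula $\sum u_j(n)j^n$ is due to Sam and Snowden~\cite{SS}, and we use their method. They also describe such Hilbert series in characteristic zero~\cite{SS2}.

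Growth rates of ideals of $FS_\infty$ and of objects of symmetric tensor categories are studied in~\cite{CEO,C2}. The ideals which attain our bound come from the categories $\mathrm{Ver}_q$ of~\cite{BEO,C1}, and for $q=p$ their growth rate appears in~\cite{C2}. Bounding growth by a Temperley--Lieb subalgebra is an idea of Jones~\cite{Jo}; see~\cite{CE} for objects of dimension less than $2$ in abelian tensor categories. Our bound concerns arbitrary symmetric ideals and holds in each degree. Its proof uses a form of Coulembier's theorem~\cite{C3} that T-prime ideals have a categorical dimension. Section~\ref{secTrace} proves that form directly, in the spirit of the trace identities of Razmyslov and Kemer.

\section{Symmetric ideals and ideals in $FS_n$}
For $a\in FS_m$ and $b\in FS_n$, the inclusion $S_m\times S_n\subseteq S_{m+n}$ defines $a\otimes b\in FS_{m+n}$. A {\bf system} is a sequence $K$ of two-sided ideals $K_n\subseteq FS_n$ with $K_n\subseteq K_{n+1}$. If $a\in K$, then $a\otimes b$ and its conjugate $b\otimes a$ lie in $K$.

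\begin{lem}\label{sys}
The systems $K$ with $K_0=0$ are exactly the sequences $K(A)$. For $A=T(V)/I$, we have $J^N\subseteq I$ if and only if $(1-\om)^{\otimes N}\in K(A)$.
\end{lem}
{\it Proof.} $K(A)$ is a system because $I$ is an ideal. Given $K$, take $V=V_0$ infinite dimensional and $I(n)=T^n(V)*K_n$. This is a symmetric ideal, and acting on a word with $n$ distinct letters shows that $K_n(A)=K_n$. Finally, $J^N$ contains $T^{3N}(V)*(1-\om)^{\otimes N}$, and it is spanned by elements $x*a$ with $a$ conjugate to $(1-\om)^{\otimes N}\otimes1$.\eop

For $p=0$ we need a description of $\Lambda$.

\begin{lem}\label{types}
Assume that $\Lambda$ is not the set of all partitions. There is an $M$ with the following property. Let $\lm\in\Lambda$ have $a$ rows and $b$ columns of length at least $M$, and put $\nu_i=\max(\lm_{a+i}-b,0)$. Then $(a,b,\nu)$, called the {\bf type} of $\lm$, is admissible. There are finitely many types, and every admissible triple with $a+b$ maximal is a type.
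\end{lem}
{\it Proof.} The complement of $\Lambda$ is a nonempty filter, and filters are finitely generated~\cite[Theorem 9.2]{R}. Take an $M\times M$ square containing the generators. Membership in $\Lambda$ depends only on the intersection with that square. For a member of $H(a,b\,|\,\nu)$ this intersection is contained in $\lm$, so $(a,b,\nu)$ is admissible. Since $\lm$ does not contain the square, $a,b<M$; also $\nu$ fits in the square.

For any admissible $(a,b,\nu)$, attach $\nu$ to $a$ long rows and $b$ long columns. The result has a type $(a',b',\nu')$ with $a'\ge a$ and $b'\ge b$. This type is $(a,b,\nu)$ if $a+b$ is maximal.\eop

\section{Some examples}
\begin{example}\rm
Let $x,y,z$ be a basis of $V$, and let $I$ be spanned by the words containing all three letters. Then $I$ is symmetric but not $pl(V)$-stable, and $\dim A(n)=3\cdot2^n-3$ for $n\ge1$.
\end{example}

\begin{example}\label{B}\rm
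Let $p=0$ and $\ep=\pm$. Let $J_\ep$ be generated by $T^2(V)*(1-\ep s)$, and put $B_\ep=T(V)/J_\ep$. Then $B_+(n)\equiv W_{(n)}$ and $B_-(n)\equiv W_{(1^n)}$. A word vanishes in $B_+$ exactly when it repeats an odd letter, and in $B_-$ exactly when it repeats an even letter.

Given words $w_1,\ldots,w_d$, let $Y$ index those of odd parity and $Z$ those of odd length. As in~\cite[Section 8]{R}, and over any field,
\begin{equation}\label{signs}
w_{\sg(1)}\cdots w_{\sg(d)}=f_Y(\sg)\,(w_1\cdots w_d)*\eta_\sg,\qquad \mathrm{sgn}(\eta_\sg)=f_Z(\sg),
\end{equation}
where $\eta_\sg$ is the corresponding permutation of blocks. So reordering the words multiplies their product by $f_Y(\sg)$ in $B_+$, and by $f_Y(\sg)f_Z(\sg)$ in $B_-$. In particular, even letters anticommute with odd letters in $B_-$. (This sign is missing in~\cite[Example 4.2]{R}.)
\end{example}

\begin{example}\rm
Let $p=0$, $V=V_0$, $2\le k<\infty$, and let $\Om$ be generated by $(c^2)$. Then $\Lambda=H(1,0\,|\,((c-1)^{k-1}))$, so $\dim A(n)$ is eventually a polynomial of degree $c(k-1)$. Section~\ref{secId} shows that $\Id(A)=\Id(F)^{(c-1)(k-1)+1}$. Thus the product of $(c-1)(k-1)+1$ commutators is an identity and generates all the others. The identity in~\cite[Theorem 6.1]{R} has $c(k-1)+1$ commutators.
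\end{example}

\section{The growth of $\dim A(n)$}\label{secGrowth}
{\bf The proof of Theorem~\ref{growth}, part 1.} Order the words of each length lexicographically. Call a word standard if it is not the largest word of an element of $I$ of that degree. The standard words form a basis of $A$. Since $I$ is symmetric, we may insert a letter at a fixed place in all the words of an element of $I(n)$, with suitable signs, and obtain an element of $I(n+1)$. Hence every subsequence of a standard word is standard. By Higman's lemma, there are finitely many minimal nonstandard words.

Define the state of a word by recording, for each of these minimal words, its longest prefix which occurs as a subsequence. The state determines whether the word is standard. Appending a letter changes the state by a fixed rule and never shortens a prefix. So the transition matrix on the states of standard words is triangular, and each diagonal entry counts the letters which fix a state. If $\beta$ is the largest diagonal entry, then $\dim A(n)=\sum_{j=1}^\beta u_j(n)j^n$ for large $n$. In particular $\al\le\beta$.

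Let $U$ be spanned by $\beta$ letters which fix one state. Every word in them is a subsequence of a standard word, so $T(U)$ embeds in $A$. Thus $\al=\beta$, and $u_\al\ne0$ if $\al>0$.

Clearly $r_n(A)\le(\dim A(n))^2$. For a lower bound, let $\sg(1),\ldots,\sg(n)$ be a union of $\al$ increasing subsequences. Assign to each subsequence its own letter of $U$, and let $v_i$ be the letter of the subsequence containing $i$. The coefficient of $v_{\sg(1)}\cdots v_{\sg(n)}$ in $(v_1\cdots v_n)*a$ is a linear function of $a\in FS_n/K_n(A)$. The lexicographically first permutation on which it is nonzero is $\sg$, so these functions are independent. By the Robinson--Schensted correspondence their number is $\sum(f^\lm)^2$, over the $\lm\vdash n$ with at most $\al$ rows. This is at least $\al^{2n}$ divided by a polynomial, because $\sum f^\lm d_{\al,0}(\lm)=\al^n$.\eop

{\bf The proof of part 2.} We have $\dim A(n)=\sum f^\lm d_{k,\ell}(\lm)$, over the $\lm\vdash n$ in $\Lambda$. Both $d_{k,\ell}(\lm)$ and the number of terms are polynomially bounded~\cite{BR}. In this proof let $\al$ denote the maximum of $a+b$; the resulting formula identifies it with the $\al$ of part 1.

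Call $\lm$ of type $(a,b,\nu)$ balanced if $a+b=\al$ and its first $a$ rows and $b$ columns have lengths within $n^{2/3}$ of $n/\al$. Cutting $\lm$ into $a$ rows, $b$ columns and single cells bounds $f^\lm$ by a multinomial coefficient. By Chernoff's bound, the unbalanced partitions therefore contribute $o(\al^n)$.

Fix a type with $a+b=\al$, put $m=|\nu|$, and let $\lm$ be balanced of that type. Let $\lm^0\in H(a,b)$ be $\lm$ without the cells of $\nu$. The same estimate, applied to the tensor powers of a superspace of dimension $(a,b)$, gives
\begin{equation}\label{mass}
\sum_{\lm\ \rm balanced}f^{\lm^0}d_{a,b}(\lm^0)\sim\al^{n-m}.
\end{equation}
Adding $\nu$ changes boundedly many hooks of $\lm^0$, each of length of order $n$, by bounded amounts. The hook formula gives, uniformly in $\lm$,
\begin{equation}\label{hook}
f^\lm\sim f^{\lm^0}\,n^mf^\nu/m!.
\end{equation}

Let $\rho$ consist of the first $a$ rows of $\lm$, let $\lm^-$ consist of the others, and let $\kappa$ list the first $b$ column lengths of $\lm^-$. By~\cite{BR}, $d_{k,\ell}(\lm)=d_{\ell,k}(\lm')$ and, in terms of Schur functions,
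\[
d_{k,\ell}(\lm)=\sum_{\xi\subseteq\lm}s_\xi(1^k)\,s_{\lm'/\xi'}(1^\ell).
\]
The factorization theorem of~\cite{BR} gives
\[
d_{a,\ell}(\rho)=2^{a\ell}s_\rho(1^a),\qquad d_{a,b}(\lm^0)=2^{ab}s_\rho(1^a)s_\kappa(1^b).
\]
Split $\xi$ after row $a$ into $\xi^+$ and $\xi^-$. In a nonzero term $\lm_i-\xi_i\le\ell$ for all $i$. Hence, for large $n$, the shapes $\rho/\xi^+$ and $\lm^-/\xi^-$ share no row or column and vary independently. Weyl's dimension formula gives
\[
s_\xi(1^k)\sim s_{\xi^+}(1^a)\,s_{\xi^-}(1^{k-a})\,(n/\al)^{a(k-a)}/\Pi(a,k).
\]
Summing over $\xi$,
\[
d_{k,\ell}(\lm)\sim2^{a\ell}s_\rho(1^a)\,\frac{(n/\al)^{a(k-a)}}{\Pi(a,k)}\,d_{k-a,\ell}(\lm^-).
\]
The same step, applied to the transpose of $\lm^-$, yields
\[
d_{k,\ell}(\lm)\sim d_{a,b}(\lm^0)\,d_{k-a,\ell-b}(\nu)\,\frac{2^{a(\ell-b)+b(k-a)}(n/\al)^{a(k-a)+b(\ell-b)}}{\Pi(a,k)\,\Pi(b,\ell)}.
\]
Here $d_{k-a,\ell-b}(\nu)>0$, since $\lm\in H(k,\ell)$. Multiply by~(\ref{hook}), apply~(\ref{mass}), and sum over the types.\eop

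\section{The algebras $A$ which are p.i.}\label{secPI}
Here we prove that conditions 1, 2 and 4 of Theorem~\ref{main} are equivalent, given the implication from 3 to 4 of the next section. Write $K=K(A)$.

{\bf 1 implies 4.} The algebra $A$ has a multilinear identity $g(x_1,\ldots,x_d)$ in which $x_1\cdots x_d$ has coefficient $1$. Extending scalars, assume that $F$ is algebraically closed.

Let $\pi\in S_5$ be a $3$-cycle if $p\ne3$, and a $5$-cycle if $p=3$. The idempotents of $F\langle\pi\rangle$ belonging to the nontrivial characters are conjugate under $S_5$, and $1-\pi$ is a linear combination of them. Let $e,e'$ be two of them. The conjugates of $\pi$ generate the alternating group, so the ideal of $FS_5$ generated by $e$ contains $1-\om$.

The idempotents $\theta_i=e^{\otimes i}\otimes e'^{\,\otimes(d-i)}$, $1\le i\le d$, are pairwise orthogonal. For any $a_i\in A(5d)*\theta_i$ we therefore have
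\[
0=g(a_1,\ldots,a_d)*(\theta_1\otimes\cdots\otimes\theta_d)=a_1\cdots a_d .
\]
So $\theta_1\otimes\cdots\otimes\theta_d$ lies in $K$, as does its conjugate $e^{\otimes d^2}$. Hence $(1-\om)^{\otimes d^2}\otimes1\in K_{5d^2}$, and $J^{2d^2}\subseteq I$ by Lemma~\ref{sys}.

{\bf 4 implies 1.} The consecutive $3$-cycles generate the alternating group. So $x*\eta$ modulo $J$ depends only on $x$ and on the sign of $\eta$. Popov's polynomial
\[
g=[[[x_1,x_2],[x_3,x_4]],x_5]=\sum\gamma_\sg x_{\sg(1)}\cdots x_{\sg(5)}
\]
is an identity of $E\otimes E$ over $\mathbb Q$. Thus the integers $\sum\gamma_\sg f_Y(\sg)$ and $\sum\gamma_\sg f_Y(\sg)f_Z(\sg)$ vanish for all $Y,Z$~\cite[Lemma 8.2 and Remark 8.4]{R}. Expand $g(w_1,\ldots,w_5)$ by~(\ref{signs}). The coefficients of the even $\eta_\sg$ add up to zero, and so do those of the odd ones. All values of $g$ therefore lie in $J$, and a product of $N$ copies of $g$ in disjoint variables is an identity of $A$.

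{\bf 4 implies 2.} We count permutations as in Latyshev's proof of the codimension theorem (see~\cite{GZ}). Order $S_n$ lexicographically. The permutations which are not the largest term of an element of $K_n$ form a basis of $FS_n/K_n$.

Call three entries of $\sg$ bad if the leftmost is not the smallest. Suppose that $\sg$ has $N$ disjoint bad triples. Let $\om_i$ be the $3$-cycle of places which brings the smallest entry of the $i$-th triple to its front. Then $\sg\prod(1-\om_i)$ lies in $K_n$ and has largest term $\sg$.

So a basis permutation has no bad triple after at most $3N-3$ entries are deleted. Deleting also the last remaining entry leaves an increasing sequence. The places and values of the deleted entries determine $\sg$, hence $r_n(A)\le n^{6N}$ for $n\ge3N$.

{\bf 2 implies 3} because $C_n(q)$ grows exponentially.

If $\dim V<\infty$, then Theorem~\ref{growth} and the bound $r_n(A)\le(\dim A(n))^2$ show that each of $r_n(A)$ and $\dim A(n)$ is polynomially bounded exactly when $\al\le1$.\eop

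\begin{cor}\label{questions}
Let $p=0$. Then $A_\Om(V)$ is p.i.\ if and only if no admissible triple has $a+b\ge2$. For $\dim V=\infty$ this means that $(b^2),(b,1^{b-1}),(2^b)\in\Om$ for some $b$. In particular, for $\dim V=\infty$ the filters generated by $(3)$ and by $(2^2)$ do not give p.i.\ algebras.
\end{cor}
{\it Proof.} If there is such a triple, then $\Lambda$ contains $H(2,0)$, $H(1,1)$ or $H(0,2)$, and~(\ref{rn}) grows exponentially. Otherwise, by Lemma~\ref{types}, each $\lm\in\Lambda$ has boundedly many cells outside its first row or outside its first column, and~(\ref{rn}) is polynomially bounded. The first filter contains no $(2^b)$, and the second contains no $(b,1^{b-1})$.\eop

\section{The least growth of an algebra which is not p.i.}\label{secLeast}
View a permutation as a matching of $n$ inputs with $n$ outputs. Renumbering the points multiplies it on both sides by permutations. So membership of a linear combination of matchings in a system does not depend on the numbering. Given $\delta\in F$, the {\bf contraction} at an input and an output joins these two points, and replaces a closed loop, if one arises, by the factor $\delta$. A system $P$ is {\bf prime} if $P_0=0$ and $a\otimes b\in P$ implies $a\in P$ or $b\in P$.

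\begin{lem}\label{trace}
A nonzero prime system is closed under all contractions, for some $\delta$ in the image of $\mathbb Z$ in $F$.
\end{lem}
The proof is given in Section~\ref{secTrace}. For $\phi\in FS_n$, let $\phi_0\in FS_{n-1}$ be the part of $\phi$ which fixes $n$. The contraction of $\phi$ at the last input and output equals
\begin{equation}\label{JM}
(\phi\,(L+\delta))_0,\qquad L=\sum_{i<n}(i,n),
\end{equation}
as one checks on a single permutation.

Now place $2n$ points on a line, with inputs and outputs alternating; either kind may come first. A noncrossing, or {\bf planar}, matching has a Dyck word, with $+$ at the left end of each arc and $-$ at the right end. Order these words lexicographically, with $+>-$. A {\bf planar relation} of a system is a nonzero combination of planar matchings which lies in the system. Its leading word is its largest word.

\begin{lem}\label{indep}
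The planar matchings act linearly independently on $T^n(U)$, for every superspace $U$ of dimension at least $2$.
\end{lem}
{\it Proof.} Fix two letters $u,u'$ and a Dyck word $w$. Label by $u$ the inputs with sign $+$ and the outputs with sign $-$, and label the other points by $u'$. The corresponding matrix entry of a matching is nonzero exactly when each arc joins opposite signs of $w$. This holds for the matching with word $w$. It fails for a word $w'<w$: the arc which ends at the first difference joins two plus signs of $w$. So these entries form a triangular matrix with nonzero diagonal.\eop

\begin{lem}\label{valley}
Let $P$ be closed under contractions. If $P$ has a planar relation whose leading word has height $j$, then it has a planar relation of degree $j$.
\end{lem}
{\it Proof.} Suppose that the leading word $w$ has $-+$ at the places $i,i+1$, and contract there. In any word with $-+$ at these places, the two signs are simply deleted. In a word with $--$ there, one of the first $i-1$ signs changes from $+$ to $-$. In all other words the first $i-1$ signs are unchanged.

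A word smaller than $w$ either has a smaller prefix of length $i-1$, or has the same prefix followed by $--$ or $-+$. In each case it remains smaller than $w$ after the contraction. So the new leading word is $w$ with $-+$ deleted, and its height is still $j$. Repeat until the word is $+^j-^j$.\eop

\begin{prop}\label{height}
Let $K$ be a system which contains no $(1-\om)^{\otimes N}$. Then the leading word of every planar relation of $K$ has height at least $q-1$.
\end{prop}
{\it Proof.} By Zorn's lemma, choose a system $P\supseteq K$ maximal with the same property. If $a,b\notin P$, then adjoining either one to $P$ produces a tensor power of $1-\om$. The tensor product of these two powers lies in the system generated by $P$ and $a\otimes b$. Hence $a\otimes b\notin P$, and $P$ is prime. Also $P_2=0$, since otherwise $s\equiv\pm1$ and $\om\equiv1$ modulo $P$. We may assume $P\ne0$. Let $\delta$ be as in Lemma~\ref{trace}.

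Let $\phi$ be a planar relation of $P$ of least degree $n$, so that $n\ge3$. By Lemma~\ref{valley}, it suffices to show that $n+1\ge q$. By the same lemma, the leading word of $\phi$ is $+^n-^n$; normalize its coefficient to $1$. By minimality, $\phi$ is killed by the contraction at any two neighbours, and at the first and last points.

Read the first $n$ points as the bottom of a diagram and the others as its top. Then $\phi$ is the Jones--Wenzl projector of the Temperley--Lieb algebra $TL_n(\delta)$, and its partial trace is zero. By~\cite[Theorem B and Section 2]{Ha}, such an element exists only if the quantum binomial coefficients $\genfrac[]{0pt}{}{n+1}{i}$ vanish for $1\le i\le n$. These are formed from the quantum numbers $[i]=v^{i-1}+v^{i-3}+\cdots+v^{1-i}$, where $v+v^{-1}=-\delta$. Let $N_0>0$ be least with $[N_0]=0$. The quantum Lucas theorem now gives $n+1=N_0$ if $p=0$, and $n+1=N_0p^j$ with $j\ge0$ if $p>0$.

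Assume that $4\le n+1<q$. Then $p\ne2$, and three cases remain.

{\it The case $p=0$.} For an integer $\delta$, the number $N_0$ exists only if $\delta=0,\pm1$, and then $N_0\le3$. This is a contradiction.

{\it The case $p=3$.} Here $N_0=2$ if $\delta=0$, and $N_0=3$ otherwise. So $\delta=0$ and $n=5$. Let $D$ be the matching $\{1,4\},\{2,5\},\{3,6\}$, and glue the bottom of $\phi$ to five consecutive points of $D$. The identity diagram gives $D$. Every other diagram of $\phi$ gives a multiple of a matching which joins two neighbours. Hence $P_3\ne0$.

The simple $FS_3$-modules are the trivial and the sign module, so $P_3$ contains $\sum\sg$ or $\sum\mathrm{sgn}(\sg)\sg$. Their contractions are $(\delta\pm2)(1\pm s)\ne0$. This contradicts $P_2=0$.

{\it The case $p\ge5$.} Here $n+1=N_0<p$, so $v\ne\pm1$. Since $\delta\in\mathbb F_p$, we have $v^p=v^{\pm1}$. Therefore $N_0\le(p+1)/2$, that is, $2n<p$. In degrees $j\le n$ the algebra $FS_j$ is split semisimple. The partitions whose blocks lie in $P$ form a nonempty set $\Gamma$, closed under adding cells within this range.

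Let $\lm\vdash j$ be minimal in $\Gamma$, and let $\psi$ lie in its block. The map~(\ref{JM}) is a map of $FS_{j-1}$-bimodules. It therefore sends this block into the sum of the blocks of the $\mu\subset\lm$, which meets $P$ in zero. So $(\sg\psi(L+\delta))_0=0$ for all $\sg\in S_j$, and hence $\psi(L+\delta)=0$.

The eigenvalues of the Jucys--Murphy element $L$ on $S^\lm$ are the contents of the corners of $\lm$. These lie between $-n$ and $n$, and at most one integer in that range equals $-\delta$ in $F$. So the minimal members of $\Gamma$ are rectangles with corners on one fixed diagonal. Such rectangles are nested, hence there is only one, say $((b+1)^{a+1})$. Since $P_2=0$, we have $a+b\ge2$.

By Young's rule, valid because $n<p$, the ideal $P_n$ annihilates $T^n(U)$ for a superspace $U$ of dimension $(a,b)$. This contradicts Lemma~\ref{indep}.\eop

{\bf The proof that 3 implies 4 in Theorem~\ref{main}.} Suppose that 4 fails. By Lemma~\ref{sys} and Proposition~\ref{height}, the planar matchings of height at most $q-2$ are independent modulo $K_n(A)$. So $r_n(A)\ge C_n(q)$ for every $n$.\eop

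{\bf The proof of optimality.} Let $U=F^2$ be purely even. If $p=0$, take $A=T(U)$.

If $p>0$, let $G$ be the kernel of the $q$-th power Frobenius map on the upper unitriangular subgroup of the algebraic group $SL_2$. We use the following standard facts~\cite{DP,Ja}.
\begin{itemize}
\item Projective $G$-modules have dimension divisible by $q$, and stay projective when tensored with any module.
\item The Steinberg module $S^{q-1}U$ is projective over $G$ and is an $SL_2$-summand of $T^{q-1}(U)$.
\item $FS_n$ maps onto $\mathrm{End}_{SL_2}T^n(U)$, which has dimension $C_n(\infty)$.
\end{itemize}
Let $K_n$ consist of the elements whose action on $T^n(U)$ factors through a projective $G$-module. Then $K$ is a system.

Some idempotent $e$ in the system generated by $1-\om$ has an image $X$ with $0<\dim X<q$. For odd $p$, take $e=\frac14(1-s)\otimes(1+s)$, with $\dim X=3$. For $p=2$, take a primitive idempotent of the matrix block $(\om+\om^2)FS_3$, with $\dim X=2$. Thus $X$ is not projective. Since $X$ is a summand of $X\otimes X^*\otimes X$, no tensor power of $X$ is projective. So $K$ contains no $e^{\otimes N}$, and hence no $(1-\om)^{\otimes N}$. By Lemma~\ref{sys}, $K=K(A)$ for an algebra $A$ which is not p.i.

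By Lemma~\ref{indep}, the planar matchings give a basis of $\mathrm{End}_{SL_2}T^n(U)$. The projection onto the Steinberg module therefore gives a planar relation of degree $q-1$, whichever kind of point comes first. Its leading word is $+^{q-1}-^{q-1}$, by Proposition~\ref{height}.

In all terms of a relation we may insert $+-$ at a fixed place, or add an enclosing arc. Both operations produce relations and preserve the order of words. Every Dyck word of height at least $q-1$ arises from $+^{q-1}-^{q-1}$ in this way: delete peaks until only one highest peak remains, then delete enclosing arcs. So every such word is a leading word, and $r_n(A)\le C_n(q)$. This completes the proof of Theorem~\ref{main}.\eop

\begin{remark}\rm
For $p>0$ these examples have $\lim r_n^{1/2n}=2\cos(\pi/q)$, which is not an integer. So the integrality in Theorem~\ref{growth} needs $\dim V<\infty$ when $p>0$.
\end{remark}

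\section{The identities of the p.i.\ algebras $A_\Om$}\label{secId}
Let $A$ be as in Theorem~\ref{ident}. Let $\Lambda_+$ be the union of the sets $H(1,0\,|\,\nu)$ contained in $\Lambda$, and define $\Lambda_-$ from the sets $H(0,1\,|\,\nu)$. Let $A_\ep\equiv\bigoplus_{\lm\in\Lambda_\ep}W_\lm$ be the corresponding quotients of $A$. By Lemma~\ref{types} and Corollary~\ref{questions}, the numbers $h_\ep$ are finite, and $A\to A_+\times A_-$ is injective in all degrees above some $n_0$.

The algebra $A/\bigoplus_{n>n_0}A(n)$ is nilpotent with a unit adjoined, so its codimensions are positive and polynomially bounded. It therefore suffices to compute $\exp(A_\ep)$ and, in the cases of part 2, $\Id(\bar A_\ep)$. Fix $\ep$ and put $h=h_\ep$. We may assume $h\ge1$, since $A_\ep=0$ otherwise.

Every $\lm\in\Lambda_+$ has $|\lm|-\lm_1<h_+$, and every $\lm\in\Lambda_-$ has $|\lm|-\lm'_1<h_-$. By Pieri's rule,
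\begin{equation}\label{nil}
(1-\ep s)^{\otimes h}\in K(A_\ep).
\end{equation}
So $J_\ep^h$ vanishes in $A_\ep$, and $Q^h\subseteq\Id(A_\ep)$, where $Q=\Id(B_\ep)$.

A {\bf cut} with $m$ marks consists of distinct variables $x_{i_1},\ldots,x_{i_m}$ and a division of the other variables into sets $X_0,\ldots,X_m$, possibly empty. The corresponding part of a multilinear polynomial $g$ is the sum
\begin{equation}\label{part}
g'=\sum\gamma\,M_0x_{i_1}M_1\cdots x_{i_m}M_m
\end{equation}
of those terms of $g$ in which each $M_j$ is a monomial in the variables $X_j$.

\begin{lem}\label{cut}
Let $g$ be a multilinear identity of $\bar A_\ep$, and let $m<h$. Then for every cut with $m$ marks, $g''=\sum\gamma\,M_0M_1\cdots M_m$ is an identity of $B_\ep$.
\end{lem}
This is proved in the next section.

Let $\mathcal F$ be the free algebra. Lewin's theorem~\cite{Le} says that $g\in Q_1Q_2$, for ideals $Q_1,Q_2$ of $\mathcal F$, if and only if $g\in Q_1\cap Q_2$ and each derivative $Mx_iM'\mapsto M\otimes M'$ of $g$ vanishes in $\mathcal F/Q_1\otimes\mathcal F/Q_2$. By induction, a multilinear $g$ lies in $Q^h$ if and only if
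\begin{equation}\label{lewin}
\sum\gamma\,M_0\otimes\cdots\otimes M_m=0\ \mbox{ in }(\mathcal F/Q)^{\otimes(m+1)}\quad\mbox{for every cut with }m<h .
\end{equation}
Once the marks are fixed, different cuts involve different monomials. Together they impose
\[
\sum\binom{d-m}{d_0,\ldots,d_m}\prod_jc_{d_j}(\mathcal F/Q)
\]
independent conditions in degree $d$. So passing from $Q$ to $Q^h$ multiplies the exponent, or an upper bound for it, by $h$. This applies to any proper T-ideal $Q$.

{\bf The proof of Theorem~\ref{ident}.} By Example~\ref{B}, a polynomial $\sum\gamma_\sg x_{\sg(1)}\cdots x_{\sg(d)}$ is an identity of $B_\ep$ exactly when $\sum\gamma_\sg\chi(\sg)=0$ for the following functions $\chi$:
\begin{itemize}
\item for $B_+$, all $f_Y$ with $|Y|\le\ell$;
\item for $B_-$, all $f_Yf_Z$ with $|Y\triangle Z|\le k$, where $Y=\emptyset$ if $\ell=0$.
\end{itemize}

First take $\ep=+$ with $\ell=0$ or $\ell=\infty$, so that $Q$ is $\Id(F)$ or $\Id(E)$. Or take $\ep=-$ with $k=\infty$, so that $Q$ is $\Id(E)$ if $\ell=0$ and $\Id(E\otimes E)$ if $\ell>0$. In these cases the sets $Y,Z$ can be chosen independently in each $X_j$. So the conclusion of Lemma~\ref{cut} is~(\ref{lewin}), and
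\[
\Id(\bar A_\ep)=\Id(A_\ep)=Q^h.
\]
This proves part 2, since $h_-=0$ when $V=V_0$ is finite dimensional. The exponents of $F$, $E$ and $E\otimes E$ are $1$, $2$ and $4$~\cite{GZ}, so $\exp(A_\ep)=e_\ep$ in these cases.

Next let $\ep=+$ and $\ell<\infty$. Then $c_d(B_+)$ is polynomially bounded, which gives the upper bound $h$. Fix $h-1$ marks and take $\chi=1$ in Lemma~\ref{cut}. This gives $h^{d-h+1}$ independent conditions on identities, so $\exp(A_+)=h$.

Finally let $\ep=-$ and $k<\infty$; then $\ell>0$, because $h\ge1$. Counting the functions $\chi$ bounds $c_d(B_-)$ by $2^d$ times a polynomial. This gives the upper bound $2h$.

For a second upper bound, let $\mathfrak n$ be the ideal generated by $V_0$ and $J_-$, so that $T(V)/\mathfrak n$ is commutative. Up to permutations of places, $\mathfrak n^{h+k}$ is spanned by the spaces $T^i(V_0)\,W_{(2)}^{\,j}\,T^r(V)$ with $i+j=h+k$. By the Littlewood--Richardson rule, their constituents have at most $k+j+r$ rows. Since $|\lm|=i+2j+r$, they satisfy $|\lm|-\lm_1'\ge h$ and vanish in $A_-$. Thus $\Id(F)^{h+k}\subseteq\Id(A_-)$, which gives the upper bound $h+k$.

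For the lower bound put $j=\min(h,k)$. Fix $h-1$ marks and a set $R$ of $j$ further variables, one in each of $X_0,\ldots,X_{j-1}$. Distribute the remaining variables among $X_0,\ldots,X_{h-1}$, and choose a subset $Y$ of those sent to $X_0,\ldots,X_{j-1}$. There are $(h+j)^{d-h+1-j}$ choices. Apply Lemma~\ref{cut} with $\chi=f_Yf_{Y\cup R}$.

On the monomials of the cut, $\chi$ is a constant sign times $(-1)^N$, where $N$ counts the members of $Y$ preceding the member of $R$ in their own block. For different $Y$ these are different characters of a power of $\mathbb Z/2$. So all the conditions obtained are independent, and $\exp(A_-)=h+j$.\eop

\begin{remark}\rm
For a finite dimensional $V$ with $k,\ell>0$, we have determined the exponent but not the T-ideal itself.
\end{remark}

\section{A property of the identities of $A_\pm$}\label{secCut}
{\bf The proof of Lemma~\ref{cut}.} Multiplying $g$ on the right by new marked variables, we may assume that $m=h-1$. We use~(\ref{nil}) in the following form:

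\begin{quote}
$(*)$ An element of $A_\ep(n)$ fixed by $\frac12(1-\ep\tau)$ for $m+1$ disjoint transpositions $\tau$ is zero.
\end{quote}

Suppose that $g''$ is nonzero in $B_\ep$ on some words $w_i$. Since $B_\ep$ is nonzero in every degree, either some letter can be repeated in it, or there are infinitely many letters. So a nonzero word can be lengthened by any even number of letters of one parity and remain nonzero. Such factors are central in $B_\ep$.

Append such factors to the $w_i$, and choose further ones $z_j,z_j'$ for $1\le j\le m$. We can arrange that the product $w$ of all the words $w_i,z_j,z'_j$ is nonzero in $B_\ep$, and that any two different subsets of these words have total lengths differing by more than $2m+2$.

Let $y_1,\ldots,y_m\in T^2(V)*(1-\ep s)$ each have a definite parity. Substitute $w_i$ for the unmarked variables and $z_jy_jz_j'$ for $x_{i_j}$. In all terms of $g'$, the factor $y_j$ occupies the same two places. Let $\tau_j$ be their transposition, and put $\theta=\prod_j\frac12(1-\ep\tau_j)$. Then $\theta$ fixes the values of the terms of $g'$.

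Consider any term of $g$ in which some $y_{j'}$ meets a place of $\tau_j$. By the choice of the lengths, the words preceding it are exactly those preceding $y_j$ in $g'$. They include $z_{j'}$ but not $z'_{j'}$, so $j'=j$. If this happens for every $j$, the term belongs to $g'$. In every other term, some $\tau_j$ avoids all $m$ factors $y_{j'}$, and $\theta$ kills its value by $(*)$. Hence the value of $g'$ in $A_\ep$ is zero.

Let $x$ be the value of one monomial of $g'$. By $(*)$, $x*\tau=\ep x$ for every transposition $\tau$ of places outside the $y_j$. By~(\ref{signs}), reordering the $w_i$ inside the $M_j$ therefore produces the same signs as in $B_\ep$. So the value of $g'$ is a nonzero multiple of $x$, and $x=0$. Permuting places, we obtain
\[
y_1\cdots y_m\,w=0\ \mbox{ in }A_\ep,\quad\mbox{for all }y_1,\ldots,y_m\in T^2(V)*(1-\ep s).
\]

Let $N$ be the length of $w$. The elements of $T^N(V)$ which can replace $w$ in this statement form a $pl(V)$-submodule. It contains $J_\ep(N)$ by $(*)$, and it contains $w\notin J_\ep(N)$. Since $B_\ep(N)$ is irreducible, it is all of $T^N(V)$. Thus $(1-\ep s)^{\otimes m}$ annihilates $A_\ep(2m+N)$.

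Take $\ep=+$; for $\ep=-$, transpose all partitions. By the definition of $h$, some $\lm=(m+N,\nu)$ with $|\nu|=m$ lies in $\Lambda_+$. It contains $(m,\nu)$, which is built in $m$ steps, each adding one cell to the first row and one to a lower row. By Pieri's rule, $(1-s)^{\otimes m}$ does not annihilate $S^\lm$. This is a contradiction.\eop

\section{Prime systems are closed under contractions}\label{secTrace}
{\bf The proof of Lemma~\ref{trace}.} For $\phi\in FS_n$ write $\phi=\phi_0+\phi_1$, and let $\phi'$ be the contraction of $\phi_1$ at the last input and output. No loop arises in $\phi'$, and the contraction of $\phi$ is $\phi'+\delta\phi_0$.

Let $j$ be least with $P_j\ne0$. In $\mathbb ZS_j$, the element $L$ is annihilated by a monic polynomial with integer roots. So there are $0\ne\psi\in P_j$ and an integer $\delta$ with $\psi(L+\delta)=0$. Multiplying $\psi$ on the left by a permutation, assume that $\psi_0\ne0$. Then $\psi_0\notin P$ by minimality, and $\psi'=-\delta\psi_0$ by~(\ref{JM}).

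Let $\phi\in P_n$. Define $\Theta(\phi,\psi)$, bilinearly, by joining the last output of each factor to the last input of the other. If a permutation $\tau$ does not fix its last point, then $\Theta(\phi,\tau)$ is $\phi\otimes1$ with its points renumbered. Hence $\Theta(\phi,\psi_1)\in P$, and likewise $\Theta(\phi_1,\psi)\in P$. Their difference is
\[
\Theta(\phi_1,\psi_0)-\Theta(\phi_0,\psi_1)=\phi'\otimes\psi_0-\phi_0\otimes\psi'=(\phi'+\delta\phi_0)\otimes\psi_0 .
\]
Since $P$ is prime, $\phi'+\delta\phi_0\in P$. Renumbering the points gives every other contraction.\eop

\begin{thebibliography}{99}
\bibitem{BEO} D. Benson, P. Etingof and V. Ostrik, New incompressible symmetric tensor categories in positive characteristic, Duke Math. J. 172 (2023).
\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987).
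\bibitem{C1} K. Coulembier, Monoidal abelian envelopes, Compos. Math. 157 (2021).
\bibitem{C2} K. Coulembier, A special class of prime ideals for infinite symmetric group algebras, arXiv:2507.03309.
\bibitem{C3} K. Coulembier, Maximal ideals in the finitary symmetric group algebra in characteristic two, arXiv:2608.18782.
\bibitem{CE} K. Coulembier and P. Etingof, $N$-spherical functors and tensor categories, arXiv:2312.03972.
\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, On Frobenius exact symmetric tensor categories, Ann. of Math. 197 (2023).
\bibitem{DP} C. De Concini and C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976).
\bibitem{GZ} A. Giambruno and M. Zaicev, Polynomial Identities and Asymptotic Methods, Amer. Math. Soc., 2005.
\bibitem{Ha} A. Hazi, Existence and rotatability of the two-colored Jones--Wenzl projector, arXiv:2302.14476.
\bibitem{Ja} J. C. Jantzen, Representations of Algebraic Groups, 2nd ed., Amer. Math. Soc., 2003.
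\bibitem{Jo} V. F. R. Jones, Index for subfactors, Invent. Math. 72 (1983).
\bibitem{Le} J. Lewin, A matrix representation for associative algebras I, Trans. Amer. Math. Soc. 188 (1974).
\bibitem{R} A. Regev, On a class of algebras defined by partitions, arXiv:math/0210195.
\bibitem{SS} S. Sam and A. Snowden, Gr\"obner methods for representations of combinatorial categories, J. Amer. Math. Soc. 30 (2017).
\bibitem{SS2} S. Sam and A. Snowden, Hilbert series for twisted commutative algebras, arXiv:1705.10718.
\end{thebibliography}
\end{document}
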